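\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PFH}{PFH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pExp}{Exp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tp}{top}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}

\title[The $\BA_{q,t}$ algebra and interpolation]{The $\BA_{q,t}$ algebra and interpolation on parabolic flag Hilbert schemes}
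\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlsson, Gorsky and Mellit identified the polynomial representation of the algebra $\BA_{q,t}$ with the equivariant $K$-theory of parabolic flag Hilbert schemes. We give a short proof of their theorem. Polynomials are evaluated at the torus fixed points, and the isomorphism comes from an interpolation problem. The proof checks no relation between the geometric operators, and it uses neither Macdonald polynomials nor the Bruhat order.
\end{abstract}

\maketitle

\section{Introduction}

Carlsson and Mellit \cite{CM} based their proof of the Shuffle Conjecture on an algebra $\BA_{q,t}$ and its polynomial representation $V_\bullet=\bigoplus_{k\ge0}V_k$. Here $V_k=\Lambda[y_1,\ldots,y_k]$, and $\Lambda$ is the ring of symmetric functions over $\BK=\BQ(q,t)$. The algebra is generated by Hecke operators $T_i$, a lowering operator $d_-$ and two raising operators $d_+$ and $d_+^*$.

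Carlsson, Gorsky and Mellit \cite{CGM} found a geometric model for $V_\bullet$. Their parabolic flag Hilbert scheme $\PFH_{n,n-k}$ parametrizes chains of ideals
\[
I_n\subset I_{n-1}\subset\cdots\subset I_{n-k}\subset\BC[x,y],\qquad \operatorname{codim}I_j=j,\qquad yI_{n-k}\subset I_n.
\]
It carries line bundles $\CL_j=I_{n-j}/I_{n-j+1}$ and an action of $\BT=\BC^*\times\BC^*$. Write $f$, $g$ and $\pi_i$ for the maps which forget the smallest ideal, the largest ideal and the intermediate ideal $I_{n-i}$, respectively. As in \cite{CGM}, we use $\BT$-equivariant $K$-theory with scalars extended to $\BK$, denoted by $\bar K$. Our goal is a new proof of the main result of that paper.

\begin{theorem}[\cite{CGM}]\label{thm:main}
Let $U_k=\bigoplus_{n\ge k}\bar K(\PFH_{n,n-k})$. The operators given on $U_k$ by
\begin{equation}\label{eq:geom}
T_i=\pi_i^*\pi_{i*}-q,\qquad d_-=g_*,\qquad d_+=q^k(q-1)f^*,\qquad d_+^*=(q-1)\CL_1f^*
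\end{equation}
define an action of $\BA_{q,t}$ on $U_\bullet=\bigoplus_k U_k$, and there are isomorphisms $\Phi:V_k\to U_k$ for all $k$ which commute with the action of $\BA_{q,t}$.
\end{theorem}

The proof in \cite{CGM} has several stages. It introduces a second algebra $\BB_{q,t}$ with a homomorphism $\BA_{q,t}\to\BB_{q,t}$, and verifies the relations of $\BB_{q,t}$ in the fixed point basis using Macdonald's Pieri coefficients. It then obtains a map $V_\bullet\to U_\bullet$ from a structure theorem for $V_\bullet$ in \cite{CM}. Finally, it shows that this map is invertible by tracking leading terms in an affine Bruhat order. The fixed point construction has since been extended to weighted posets \cite{GGS}. Starting from the theorem, the fixed point classes have been computed in \cite{BWO,CO}, confirming a conjecture of \cite{GO}. We are not aware of a different proof of the theorem itself.

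We construct $\Phi$ first, so that the relations are inherited from $V_\bullet$. There is a simple rule for evaluating a polynomial $F\in V_k$ at a fixed point of $\PFH_{m+k,m}$; call $m$ the \emph{level} of the point. If $F$ is homogeneous of degree $m$, then there is exactly one way to add terms of lower degree so that the result vanishes at all points of level less than $m$. Its values at the points of level $m$, suitably normalized, form the class $\Phi(F)$. The proof rests on one residue computation for $d_-$, one congruence modulo $y_1$, and a short induction. None of the stages listed above is needed.

The method is modelled on the interpolation polynomials of Knop \cite{Knop} and Sahi \cite{Sahi}; see also \cite{Ok}. In particular, our operator $\Xi$ is an analogue of Knop's inhomogeneous Cherednik operators, and we use it as in \cite[Section 3]{Knop}. The relation between $V_\bullet$ and Cherednik operators in infinitely many variables is due to Ion and Wu \cite{IW}. For $k=0$, plethystic evaluations of the kind we use were studied by Garsia, Haiman and Tesler \cite{GHT}. Computing pushforwards of tautological classes by residues is a standard technique, see for example \cite{Neg}. The geometric preliminaries in Sections \ref{sec:spaces} and \ref{sec:operators} follow \cite{CGM}, and we include their proofs. What is new here is that the evaluation matches the operators of \cite{CM} with the operators \eqref{eq:geom}, and that this alone gives the theorem.

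We quote three results: the existence of the representation $V_\bullet$, the smoothness and cotangent character of $\Hilb^n(\BC^2)$, and the localization theorem. The proof is completed in Section \ref{sec:comparison}. Section \ref{sec:examples}, on which it does not depend, contains an example and recovers the two supplements to the theorem given in \cite{CGM}.

\section{The algebra}

\subsection{Generators and relations}

We work with path algebras over $\BK$ whose vertices are $k=0,1,2,\ldots$. In each relation $k$ is the starting vertex, and the indices take all values for which both sides are defined.

\begin{definition}
The algebra $\BA_q$ has arrows $d_\pm:k\to k\pm1$ and loops $T_1,\ldots,T_{k-1}$, $y_1,\ldots,y_k$ at $k$. The $T_i$ satisfy the braid relations, the $y_i$ commute, and
\begin{gather*}
(T_i-1)(T_i+q)=0,\qquad T_iy_{i+1}T_i=qy_i,\qquad y_iT_j=T_jy_i\quad(i\ne j,j+1),\\
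d_-^2T_{k-1}=d_-^2,\qquad d_-T_i=T_id_-,\qquad d_-y_i=y_id_-,\\
T_1d_+^2=d_+^2,\qquad d_+T_i=T_{i+1}d_+,\qquad d_+y_i=T_1\cdots T_iy_iT_i^{-1}\cdots T_1^{-1}d_+,\\
[d_+,d_-]=(q-1)T_1\cdots T_{k-1}y_k\quad(k\ge1).
\end{gather*}
The algebra $\BA_{q,t}$ has additional arrows $d_+^*:k\to k+1$ and loops $z_1,\ldots,z_k$. The elements $T_i^{-1},d_-,d_+^*,z_i$ satisfy the relations of $\BA_{q^{-1}}$, and
\begin{equation}\label{eq:mixed}
d_+z_i=z_{i+1}d_+,\qquad d_+^*y_i=y_{i+1}d_+^*,\qquad z_1d_+=-tq^{k+1}y_1d_+^*.
\end{equation}
\end{definition}

Very little of this presentation will be used. Note that $T_i^{-1}=q^{-1}(T_i+q-1)$. The commutator relations express $y_k$ and $z_k$, and hence all $y_i$ and $z_i$, through $T_i,d_-,d_+,d_+^*$. So these four families, together with the idempotents, generate $\BA_{q,t}$. In particular,
\begin{equation}\label{eq:z1}
z_1=\frac{q^k}{1-q}\,[d_+^*,d_-]\,T_{k-1}^{-1}\cdots T_1^{-1}.
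\end{equation}

\subsection{Polynomial representation}

We write elements of $V_k$ as $F=F[X;y_1,\ldots,y_k]$, where $X$ is the alphabet of $\Lambda$. Substitutions for $X$ are plethystic: in the $j$-th power sum of an alphabet, all variables, including $q$ and $t$, are raised to the power $j$. The scalar coefficients of $F$ are not affected. If $A=\sum_v c_vv$ is an integer combination of monomials $v\neq1$, we put
\[
\pExp[A]=\prod_v(1-v)^{-c_v}.
\]
We also put $\pExp[-X/u]=\sum_{j\ge0}(-1)^je_ju^{-j}$. Substituting $X=A(q,t)$ in this series gives the expansion of the rational function $\pExp[-A/u]$ at $u=\infty$.

\begin{proposition}[\cite{CM}]\label{prop:CM}
The algebra $\BA_{q,t}$ acts on $V_\bullet$. The $y_i$ act by multiplication, and for $F\in V_k$
\begin{align*}
T_iF&=\frac{(q-1)y_iF+(y_{i+1}-qy_i)s_iF}{y_{i+1}-y_i},\\
d_-F&=-F[X-(q-1)u;y_1,\ldots,y_{k-1},u]\,\pExp[-X/u]\,\big|_{u^{-1}},\\
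d_+F&=T_1\cdots T_k\,F[X+(q-1)y_{k+1};y_1,\ldots,y_k],\\
d_+^*F&=F[X+(q-1)ty_1;y_2,\ldots,y_{k+1}].
\end{align*}
Here $s_i$ exchanges $y_i$ and $y_{i+1}$, and $|_{u^{-1}}$ takes the coefficient of $u^{-1}$.\footnote{The arXiv version of \cite{CGM} prints $y_{i+1}$ for $y_i$ in the first term of $T_iF$. The quadratic relation requires the formula given here.}
\end{proposition}

Grade $V_k$ by $\deg e_j=j$ and $\deg y_i=1$. Let $V_k^m$ be the part of degree $m$, and $V_k^{\le m}$ the sum of the parts of degree at most $m$. The operators $T_i,d_+,d_+^*$ preserve the degree, while $d_-$ and $z_1$ raise it by one.

\subsection{Two inhomogeneous operators}

Let $k\ge1$, and let $\epsilon:V_k\to V_{k-1}$ be the substitution $y_k=0$. We add a term of lower degree to $d_-$, and make the same change in \eqref{eq:z1}. On $V_k$, put
\[
\tilde d_-=d_--tq^{2-k}\epsilon,\qquad
\tilde z_1=\frac{q^k}{1-q}\,[d_+^*,\tilde d_-]\,T_{k-1}^{-1}\cdots T_1^{-1}.
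\]

\begin{lemma}\label{lem:Xi}
For $k\ge1$ the operators
\[
Z=-\frac{1}{qty_1}\,z_1,\qquad \Xi=\frac1{y_1}\Big(1-\frac{\tilde z_1}{qt}\Big)
\]
map $V_k$ to itself. The operator $Z$ preserves the degree, and $\Xi-Z$ lowers it by one. For $k\ge0$ we have $Zd_+=q^kd_+^*$ on $V_k$.
\end{lemma}

\begin{proof}
We compute modulo $y_1$. Let $\sigma:V_k\to V_{k+1}$ be the substitution $y_i\mapsto y_{i+1}$, so that $d_+^*\equiv\sigma$. Let $k\ge1$. Both $d_-$ and $\epsilon$ commute with $\sigma$ on $V_k$, and with multiplication by $y_1$ on $V_{k+1}$. Therefore on $V_k$
\[
[d_+^*,d_-]\equiv0,\qquad [d_+^*,\tilde d_-]\equiv(tq^{1-k}-tq^{2-k})\,\sigma\epsilon=(1-q)tq^{1-k}\sigma\epsilon.
\]
The polynomials $T_iF$ and $s_iF$ agree at $y_i=0$. Using this for $i=1,\ldots,k-1$ in turn, we get
\[
T_1\cdots T_{k-1}F\equiv F[X;y_2,\ldots,y_k,0]=\sigma\epsilon F.
\]
Thus $z_1\equiv0$ and $\tilde z_1\equiv qt$, which shows that $Z$ and $\Xi$ are well defined. The claims about degrees hold because $z_1$ raises the degree by one and $\tilde z_1-z_1$ preserves it. The last claim is the third relation in \eqref{eq:mixed}.
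\end{proof}

\section{The spaces}\label{sec:spaces}

\subsection{Chains of ideals}

Let $\BT$ act on $\BC[x,y]$ so that $x^cy^h$ has weight $q^ct^h$. We identify the box in column $c\ge0$ and row $h\ge0$ with this weight. Monomial ideals of finite codimension correspond to Young diagrams. For a diagram $\lambda$ put
\[
B_\lambda=\sum_{v\in\lambda}v,\qquad \chi(\lambda)=\prod_{v\in\lambda}v,
\]
and let $*$ denote the substitution $(q,t)\mapsto(q^{-1},t^{-1})$. The Hilbert scheme $\Hilb^n(\BC^2)$ is smooth and quasiprojective, and its cotangent space at the monomial ideal of $\lambda$ has character
\begin{equation}\label{eq:hilb}
qtB_\lambda+B_\lambda^*+(q-1)(1-t)B_\lambda B_\lambda^*,
\end{equation}
see \cite[Chapters 1 and 5]{Nak}.

For $n_0\ge\cdots\ge n_r\ge0$, let $Y(n_0,\ldots,n_r)\subset\prod_i\Hilb^{n_i}(\BC^2)$ be the closed subscheme of chains $J_0\subset\cdots\subset J_r$ with $yJ_r\subset J_0$. Thus $\PFH_{n,n-k}=Y(n,n-1,\ldots,n-k)$, and the targets of $f$, $g$, $\pi_i$ are obtained by omitting one entry. The maps $g$ and $\pi_i$ are projective. Indeed, the forgotten ideal $I_{n-j}$ is determined by the line $I_{n-j}/I_{n-j+1}$ in $\BC[x,y]/I_{n-j+1}$, and the conditions on this line are closed.

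The next proof is the cyclic cover argument of \cite{CGM}, attributed there to Biswas \cite{Bis} and Okounkov.

\begin{proposition}\label{prop:smooth}
The scheme $Y(n_0,\ldots,n_r)$ is smooth and has finitely many $\BT$-fixed points, namely the chains of monomial ideals. If a fixed point has diagrams $\lambda^0\supset\cdots\supset\lambda^r$ and $B_i=B_{\lambda^i}$, then its cotangent character is
\begin{equation}\label{eq:omega}
\Omega=qtB_r+B_0^*+(q-1)\Big(\sum_{i=0}^rB_iB_i^*-\sum_{i=1}^rB_{i-1}B_i^*-tB_rB_0^*\Big).
\end{equation}
\end{proposition}

\begin{proof}
The description of the fixed points is clear. Adjoin a root $\eta=y^{1/(r+1)}$, of weight $s=t^{1/(r+1)}$, and let the group $\Gamma$ of $(r+1)$-st roots of unity act by scaling $\eta$. The eigenspaces of $\Gamma$ in $\BC[x,\eta]$ are $\eta^i\BC[x,y]$ for $0\le i\le r$. So a $\Gamma$-invariant ideal has the form $\bigoplus_i\eta^iJ_i$ with ideals $J_i\subset\BC[x,y]$. Such a sum is stable under $\eta$ exactly when $J_0\subset\cdots\subset J_r$ and $yJ_r\subset J_0$. The same holds in flat families, where the codimension of each $J_i$ is locally constant. Hence $Y(n_0,\ldots,n_r)$ is open and closed in $\Hilb^{n_0+\cdots+n_r}(\BC^2)^\Gamma$. It is therefore smooth, and its cotangent spaces are the $\Gamma$-invariant parts of those of the Hilbert scheme.

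Now apply \eqref{eq:hilb} with $s$ in place of $t$ and $B=\sum_is^iB_i$, and keep the terms in which the exponent of $s$ is divisible by $r+1$. The expressions $sB$, $B^*$, $BB^*$ and $sBB^*$ contribute $tB_r$, $B_0^*$, $\sum_iB_iB_i^*$ and $\sum_{i\ge1}B_{i-1}B_i^*+tB_rB_0^*$, respectively. This gives \eqref{eq:omega}.
\end{proof}

\subsection{Fixed points}

Let $P_k^m$ be the set of fixed points of $\PFH_{m+k,m}$. We write a point $p\in P_k^m$ as $(\lambda;w_1,\ldots,w_k)$, where $\lambda=\lambda^0$ and $w_j$ is the box $\lambda^{j-1}\setminus\lambda^j$. We denote its smallest diagram $\lambda^k$ by $\mu$, so the level of $p$ is $m=|\mu|$. The line bundle $\CL_j$ has weight $w_j$ at $p$. The condition $yI_{n-k}\subset I_n$ says that the $w_j$ are the top boxes of $k$ different columns of $\lambda$. We call the column of $w_j$ \emph{marked} with the label $j$.

\begin{lemma}\label{lem:count}
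We have $|P_k^m|=\dim V_k^m$.
\end{lemma}

\begin{proof}
Let $a_j+1$ be the height of the column labelled $j$, and let $\rho$ be the partition formed by the heights of the unmarked columns. Then $|\rho|+\sum_ja_j=m$. Every such pair $(\rho,a)$ comes from exactly one fixed point. Indeed, the columns must be arranged by decreasing height. The $\lambda^j$ are then all diagrams if and only if, among columns of equal height, the unmarked ones come first and the marked ones follow with decreasing labels. The same pairs index the basis $e_\rho y_1^{a_1}\cdots y_k^{a_k}$ of $V_k^m$.
\end{proof}

To a fixed point $p$ we attach the alphabet
\[
X_p=qt+(q-1)(B_\mu^*-tB_\lambda^*).
\]
The map $f$ removes $w_1$ from $\lambda$, and $g$ adds $w_k$ to $\mu$. Hence
\begin{equation}\label{eq:Xshift}
X_{f(p)}=X_p+(q-1)tw_1^{-1},\qquad X_{g(p)}=X_p+(q-1)w_k^{-1}.
\end{equation}
Since $B_{j-1}-B_j=w_j$, formula \eqref{eq:omega} gives
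\begin{equation}\label{eq:diff}
\begin{aligned}
\Omega_p-\Omega_{\pi_i(p)}&=(q-1)(B_i-B_{i-1})(B_i^*-B_{i+1}^*)=(1-q)w_i/w_{i+1},\\
\Omega_p-\Omega_{g(p)}&=-qtw_k+(q-1)w_k(tB_0^*-B_k^*)=-w_kX_p.
\end{aligned}
\end{equation}

\section{Geometric operators}\label{sec:operators}

\subsection{Localization}

We use the localization theorem in the following form \cite{Tho}, \cite[Chapter 5]{CG}. Let $Y$ be a smooth quasiprojective $\BT$-variety with finitely many fixed points. Restriction to these points identifies $\bar K(Y)$ with the space of functions $Y^\BT\to\BK$. For an equivariant map $h$ between two such varieties, $h^*$ is composition with $h$. If $h$ is proper, then
\begin{equation}\label{eq:push}
(h_*\phi)(p')=\sum_{h(p)=p'}\pExp[\Omega_p-\Omega_{p'}]\,\phi(p),
\end{equation}
where the sum is over fixed points. The cotangent characters have no constant term, so all the coefficients are defined and nonzero. From now on we regard $U_k^m=\bar K(\PFH_{m+k,m})$ as the space of functions on $P_k^m$.

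\subsection{Formulas for the operators}

Let $s_ip$ be obtained from $p$ by exchanging $w_i$ and $w_{i+1}$. It is a fixed point unless these two boxes are adjacent. They lie in different columns, so adjacency means $w_i=qw_{i+1}$. The fixed points in the fibre of $\pi_i$ through $p$ are $p$ and, if it exists, $s_ip$. By \eqref{eq:diff} and \eqref{eq:push}, the operators \eqref{eq:geom} act on $\phi\in U_k^m$ as follows:
\begin{align}
(T_i\phi)(p)&=\frac{(q-1)w_{i+1}}{w_i-w_{i+1}}\,\phi(p)+\frac{w_i-qw_{i+1}}{w_i-w_{i+1}}\,\phi(s_ip),\label{eq:T}\\
(d_-\phi)(p')&=\sum_{g(p)=p'}\pExp[-w_kX_p]\,\phi(p),\label{eq:dminus}\\
(d_+^*\phi)(p)&=(q-1)w_1\,\phi(f(p)).\label{eq:dstar}
\end{align}
The second coefficient in \eqref{eq:T} is zero when $s_ip$ is not a fixed point. The operator $d_-$ raises the level by one, and the others preserve it. By definition,
\begin{equation}\label{eq:Ld}
\CL_1d_+=q^kd_+^*\quad\text{on }U_k.
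\end{equation}

\section{Comparison with the polynomial representation}\label{sec:comparison}

\subsection{Evaluation}

For $F\in V_k$ and $p\in P_k^m$ put
\[
F(p)=F[X_p;w_1^{-1},\ldots,w_k^{-1}],\qquad \nu(p)=(q-1)^k\chi(\lambda)\chi(\mu).
\]
Define $\ev_m:V_k\to U_k^m$ by $(\ev_mF)(p)=\nu(p)F(p)$, and let $\ev_{-1}=0$. The factor $\nu$ is chosen so that
\begin{equation}\label{eq:nu}
\nu(p)=\nu(s_ip)=(q-1)w_1\,\nu(f(p))=(q-1)w_k^{-1}\nu(g(p)).
\end{equation}

\begin{proposition}\label{prop:ev}
For all $m\ge0$ we have
\[
\ev_mT_i=T_i\ev_m,\qquad \ev_md_+^*=d_+^*\ev_m,\qquad \ev_m\tilde d_-=d_-\ev_{m-1}.
\]
\end{proposition}

\begin{proof}
Under $y_j=w_j^{-1}$, the formula for $T_i$ in Proposition \ref{prop:CM} becomes \eqref{eq:T}. Since $X_p$ and $\nu(p)$ depend only on $\lambda$ and $\mu$, the first identity follows. By \eqref{eq:Xshift} we have $(d_+^*F)(p)=F(f(p))$. Together with \eqref{eq:dstar} and \eqref{eq:nu}, this gives the second.

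For the third, fix $F\in V_k$ and $p'=(\lambda;w_1,\ldots,w_{k-1})\in P_{k-1}^m$, with smallest diagram $\mu'$. Put
\[
Q(u)=F[X_{p'}-(q-1)u;w_1^{-1},\ldots,w_{k-1}^{-1},u],\qquad E(u)=\pExp[-X_{p'}/u].
\]
Then $Q$ is a polynomial and $E$ is a rational function. By the definition of $d_-$, the value $(d_-F)(p')$ is minus the sum of the residues of $Q(u)E(u)\,du$ at its finite poles.

Let $N$ be the number of columns of $\lambda$, and let $S$ be the set of top boxes of its unmarked columns, so that $|S|=N-k+1$. The contribution of column $c$ to $B_{\mu'}^*-tB_\lambda^*$ telescopes. It equals $-tq^{-c}$ if the column is marked, and $v^{-1}-tq^{-c}$ if it is unmarked with top box $v$. Summing over $0\le c<N$, we obtain
\[
X_{p'}=tq^{1-N}+(q-1)\sum_{v\in S}v^{-1},\qquad
E(u)=\frac{u-tq^{1-N}}{u}\prod_{v\in S}\frac{u-qv^{-1}}{u-v^{-1}}.
\]
All poles of $E$ are simple. The residue at $u=0$ is $-tq^{1-N}q^{|S|}=-tq^{2-k}$, and $Q(0)=(\epsilon F)(p')$. So this pole contributes exactly the term which is subtracted in $\tilde d_-$.

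The other poles are at $u=v^{-1}$, where $v\in S$ and $qv\notin S$. These $v$ are the removable corners of $\mu'$ lying in unmarked columns. In other words, they are the boxes for which $p=(\lambda;w_1,\ldots,w_{k-1},v)$ is a fixed point over $p'$. For such a point, \eqref{eq:Xshift} gives $Q(v^{-1})=F(p)$ and
\[
\Res_{u=v^{-1}}E(u)\,du=v^{-1}\pExp[-vX_{p'}-1]=v^{-1}\pExp[-vX_p-q]=(1-q)v^{-1}\pExp[-vX_p].
\]
Therefore
\[
(\tilde d_-F)(p')=\sum_{g(p)=p'}(q-1)w_k^{-1}\pExp[-w_kX_p]\,F(p),
\]
the sum being empty when $m=0$. Multiply by $\nu(p')$ and compare with \eqref{eq:dminus} using \eqref{eq:nu}.
\end{proof}

\subsection{Interpolation}

Let $G_k^m\subset V_k^{\le m}$ be the space of polynomials which vanish at all fixed points of level less than $m$. For $F\in G_k^m$, let $\tp(F)$ be its homogeneous component of degree $m$. We obtain two maps
\begin{equation}\label{eq:roof}
V_k^m\xleftarrow{\ \tp\ }G_k^m\xrightarrow{\ \ev_m\ }U_k^m.
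\end{equation}

\begin{lemma}\label{lem:table}
In each row of the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{on }V_\bullet&\text{on }G&\text{on }U_\bullet\\ \hline
T_i&T_i:G_k^m\to G_k^m&T_i\\
d_+^*&d_+^*:G_k^m\to G_{k+1}^m&d_+^*\\
d_-&\tilde d_-:G_k^m\to G_{k-1}^{m+1}&d_-\\
Z&\Xi:G_k^m\to G_k^m&\CL_1
\end{array}
\]
the middle operator acts between the indicated spaces, and the maps \eqref{eq:roof} intertwine it with the left and the right operator.
\end{lemma}

\begin{proof}
The claims about degrees and about $\tp$ follow from the definition of $\tilde d_-$ and Lemma \ref{lem:Xi}. For the first three rows, the remaining claims are Proposition \ref{prop:ev}.

Let $F\in G_k^m$. The first three rows and the formula $T_i^{-1}=q^{-1}(T_i+q-1)$ show that $\tilde z_1F\in G_k^{m+1}$. So $\tilde z_1F$ vanishes at every point $p$ of level at most $m$. Evaluating $y_1\Xi F=F-\tilde z_1F/(qt)$ at such a point gives $(\Xi F)(p)=w_1F(p)$. This proves the last row.
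\end{proof}

\begin{proposition}\label{prop:interp}
Both maps in \eqref{eq:roof} are isomorphisms.
\end{proposition}

\begin{proof}
We first show that $\ev_m(G_k^m)$ contains the delta function $\delta_p$ of every $p\in P_k^m$. We use induction on $m$, and for fixed $m$ induction on $k$. For $m=k=0$, take the polynomial $1$.

Suppose that $k=0$ and $m>0$. A nonempty diagram has a removable corner, so $p=g(p'')$ for some $p''\in P_1^{m-1}$. The function $d_-\delta_{p''}$ is a nonzero multiple of $\delta_p$. It lies in the image by induction and Lemma \ref{lem:table}.

Suppose that $k>0$. For the same reasons, the image contains $d_+^*\delta_{f(p)}$ and is stable under $\CL_1$. This function is nonzero at $p$ and is supported on the fixed points in the fibre of $f$ through $p$. These points have different boxes $w_1$, so a polynomial in $\CL_1$ turns the function into $\delta_p$. This completes the induction.

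Using $G_k^0,G_k^1,\ldots,G_k^m$ in turn, we can now prescribe the values of a polynomial one level at a time. Hence the map
\[
(\ev_0,\ldots,\ev_m):V_k^{\le m}\to U_k^0\oplus\cdots\oplus U_k^m
\]
is surjective, and by Lemma \ref{lem:count} it is bijective. Its injectivity shows that $\ev_m$ is injective on $G_k^m$. Its bijectivity for $m-1$ shows that $V_k^{\le m}=V_k^{\le m-1}\oplus G_k^m$, so $\tp$ is an isomorphism as well.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\Phi=\ev_m\circ\tp^{-1}$ on $V_k^m$. By Proposition \ref{prop:interp} this gives isomorphisms $V_k\to U_k$. By Lemma \ref{lem:table} they commute with $T_i$, $d_-$ and $d_+^*$, and $\Phi Z=\CL_1\Phi$. Lemma \ref{lem:Xi} and \eqref{eq:Ld} then give, on $V_k$,
\[
\CL_1\Phi d_+=\Phi Zd_+=q^k\Phi d_+^*=q^kd_+^*\Phi=\CL_1d_+\Phi.
\]
Since $\CL_1$ is invertible, $\Phi$ commutes with $d_+$ too. Thus $\Phi$ carries a generating set for the action of $\BA_{q,t}$ on $V_\bullet$ to the operators \eqref{eq:geom}. These operators therefore define an action on $U_\bullet$, and $\Phi$ is an isomorphism of representations.
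\end{proof}

\begin{remark}
On $U_k$ we have $d_+^*=q^{-k}\CL_1d_+$, and $\Phi Z=\CL_1\Phi$ gives $z_1=-qty_1\CL_1$. These are the formulas which define the action in \cite{CGM}. Since $\Phi(1)=1$ and the module $V_\bullet$ is generated by $1\in V_0$ \cite{CM}, our isomorphism is also the same as theirs.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Degree one}

For $k=0$, the diagrams with no box and with one box have $X_p=qt$ and $X_p=qt+(q-1)(1-t)$. So $G_0^1$ is spanned by $e_1-qt$, and $\Phi$ sends $e_1\in V_0$ to $(q-1)(1-t)$.

For $k=1$, the point of level $0$ has $X_p=t$ and $w_1=1$. So $G_1^1$ is spanned by $e_1-t$ and $y_1-1$. There are two points of level $1$, with $(w_1,X_p)$ equal to $(q,\,q-1+t/q)$ and $(t,t)$. Listing the values in this order, we find
\[
\Phi(e_1)=(q-1)^2\,(q-t,\ 0),\qquad \Phi(y_1)=(q-1)\,(1-q,\ 1-t).
\]
Hence $d_+e_1=e_1+(q-1)y_1$ goes to $(q-1)^2(1-t)\,(1,1)$, and $d_+^*e_1=e_1+(q-1)ty_1$ goes to $(q-1)^2(1-t)\,(q,t)$, in agreement with \eqref{eq:geom}.

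\subsection{Fixed point classes}

The class $[p]$ of the structure sheaf of $p\in P_k^m$ is $\pExp[-\Omega_p]\,\delta_p$. Thus $\Phi^{-1}[p]$ is the top component of the unique polynomial of degree at most $m$ which equals $\pExp[-\Omega_p]/\nu(p)$ at $p$ and vanishes at all other points of level at most $m$.

For completeness we recover two further statements of \cite{CGM}, essentially by the arguments given there. Put $H_p=(-1)^{|\lambda|}\chi(\lambda)[p]$. By \cite{CM}, there is a unique $*$-antilinear involution $\CN$ of $V_\bullet$ such that
\begin{equation}\label{eq:N}
\CN(1)=1,\qquad \CN T_i\CN=T_i^{-1},\qquad \CN d_-\CN=d_-,\qquad \CN d_+\CN=d_+^*.
\end{equation}

\begin{proposition}
The map $\Phi$ carries $\CN$ to the antilinear involution which fixes all $H_p$. For $k=0$, it sends the modified Macdonald polynomial $\tilde H_\lambda$ to $H_\lambda$.
\end{proposition}

\begin{proof}
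We check \eqref{eq:N} for the involution fixing the $H_p$. Clearly $H_\emptyset=\Phi(1)$ and $d_-H_p=H_{g(p)}$. The coefficients of $H_p$ and $H_{s_ip}$ in $T_iH_p$ are the two fractions in \eqref{eq:T}, and $*$ turns them into the coefficients of $q^{-1}(T_i+q-1)=T_i^{-1}$. For $p'\in P_k^m$, formula \eqref{eq:omega} gives $d_+H_{p'}=\sum_{f(p)=p'}c_pH_p$, where
\[
c_p=q^k(1-q)w_1^{-1}\pExp[A_p],\qquad
A_p=\Omega_p-\Omega_{p'}=w_1^{-1}\big(1+(q-1)(B_\lambda-tB_\mu)\big).
\]
The virtual character $A_p$ has rank $1$ and determinant $q^{k+1}w_1^{-1}$. Therefore $\pExp[A_p]^*=-q^{k+1}w_1^{-1}\pExp[A_p]$ and $c_p^*=q^{-k}w_1c_p$, which is the coefficient of $H_p$ in $d_+^*H_{p'}$. This proves the first statement.

Now let $k=0$, and put $M=(1-q)(1-t)$. For $\lambda=\mu\cup\{w\}$ the coefficient above is
\[
c_w=w^{-1}\pExp[w^{-1}(1-MB_\mu)-1].
\]
The Pieri rule \cite{GT,GHXZ} states that $e_1\tilde H_\mu=\sum_wb_w\tilde H_{\mu\cup\{w\}}$, where
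\[
\sum_w\frac{wb_w}{1-uw}=\pExp[u(1-MB_\mu)].
\]
Taking residues gives $b_w=c_w$. Let $\nabla\tilde H_\lambda=\chi(\lambda)\tilde H_\lambda$. By \cite{GHT}, the operator $\nabla e_1\nabla^{-1}$ sends $F$ to $-F[X+Mu]\pExp[-X/u]\,|_{u^{-1}}$, and $\Lambda$ is spanned by the words in $e_1$ and $\nabla e_1\nabla^{-1}$ applied to $1$. By Proposition \ref{prop:CM}, these two operators are $d_-d_+$ and $d_-d_+^*$ on $V_0$. Their matrix entries in the basis $\tilde H_\lambda$ are $c_w$ and $wc_w$, the same as those of $d_-d_+$ and $d_-d_+^*$ in the basis $H_\lambda$ of $U_0$. So the linear map $\tilde H_\lambda\mapsto H_\lambda$ commutes with both operators. It agrees with $\Phi$ on $1$, and hence on all of $V_0$.
\end{proof}

\end{document}
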